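\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{The polynomial factor in the exponent of primitive matrix sets\\ and in careful synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set of nonnegative matrices is \emph{primitive} if some product of its members is entrywise positive, and its \emph{exponent} is the least length of such a product. The largest exponent $\exp(n)$ in dimension $n$ has the same order of growth as $\car(n)$, the largest length of a shortest carefully synchronizing word of an $n$-state partial automaton. Both quantities were known to lie between $\Omega(3^{n/3})$ and $3^{n/3+o(n)}$.

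We improve both bounds. We prove that $\exp(n)$ and $\car(n)$ are $O(n\,3^{n/3})$ and $\Omega(n^{\gamma}3^{n/3})$, where $\gamma=\log(3/2)/\log(9/2)=0.2695\ldots$ Thus $\log_3\exp(n)=\frac n3+\Theta(\log n)$, and the ternary counters behind the previous lower bound are not optimal. The upper bound follows from an estimate that is tight up to a constant: in a carefully synchronizing automaton, every set of at least two states is compressed by a word of length $O(3^{n/3})$.
\end{abstract}

\section{Introduction}

A nonnegative square matrix is \emph{primitive} if one of its powers has only positive entries. Protasov and Voynov~\cite{PV} extended this notion of Perron--Frobenius theory to several matrices. A finite set $\mathcal M$ of nonnegative $n\times n$ matrices is \emph{primitive} if some product of matrices from $\mathcal M$, with repetitions allowed, is positive. The least number of factors in such a product is the \emph{exponent} of $\mathcal M$. We write $\exp(n)$ for the largest exponent of a primitive set of $n\times n$ matrices.

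A single primitive matrix has exponent at most $(n-1)^2+1$ by Wielandt's theorem. For sets, Blondel, Jungers and Olshevsky~\cite{BJO} showed that the exponent can be superpolynomial and asked for its growth rate. Gerencs\'er, Gusev and Jungers~\cite{GGJ} proved that $\frac1n\log\exp(n)$ tends to $\frac13\log 3$. This leaves a subexponential factor undetermined, and that factor is our subject. As in~\cite{GGJ}, we work with automata.

\subsection{Carefully synchronizing automata}

A \emph{partial automaton} $\mathscr A=\langle Q,\Sigma,\delta\rangle$ consists of a finite set of states $Q$, a finite alphabet $\Sigma$, and a partial function $\delta$ from $Q\times\Sigma$ to $Q$. We write $q\cdot w$ for the state reached from $q$ by the word $w$. The word $w$ is \emph{defined on} $S\subseteq Q$ if $q\cdot w$ exists for all $q\in S$, and only in this case do we use the notation $S\cdot w$. A word is \emph{carefully synchronizing} if it is defined on $Q$ and maps $Q$ to a single state. If such a word exists, then $\mathscr A$ is called carefully synchronizing, and $\car(\mathscr A)$ is the least length of such a word. The maximum of $\car(\mathscr A)$ over $n$-state automata is $\car(n)$. For complete automata the corresponding question is the \v{C}ern\'y problem, see~\cite{Sz}.

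Rystsov~\cite{Rys} proved in 1980 that $\car(n)=3^{(1+o(1))n/3}$. Gazdag, Iv\'an and Nagy-Gy\"orgy~\cite{GIN} later obtained the upper bound $O(n^24^{n/3})$, and the bound $O((3+\varepsilon)^{n/3})$ was found again in~\cite{GGJ} by refining their argument. Martyugin~\cite{Mar} gave automata with $\car(\mathscr A)=\Omega(3^{n/3})$. Such automata simulate a ternary counter with $n/3$ digits; a short presentation is in~\cite{Ryz}. More recent work, by de Bondt, Don and Zantema~\cite{BDZ} and by Ryzhikov~\cite{Ryz}, concerns small $n$ and fixed alphabets. For unrestricted alphabets these two papers record the bounds $\Omega(3^{n/3})$ and $3^{(1+o(1))n/3}$, and we know of no better ones.

\subsection{Our contributions}

Our main result is that there are constants $c,C>0$ such that, for all large $n$,
\[
c\,n^{\gamma}\,3^{n/3}\;\le\;\car(n)\;\le\;C\,n\,3^{n/3},
\qquad \gamma=\frac{\log(3/2)}{\log(9/2)}=0.2695\ldots,
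\]
and that the same holds for $\exp(n)$. So the undetermined factor lies between two positive powers of $n$. We do not find its exact order.

The upper bound comes from a sharp result on single compression steps: every set of at least two states can be mapped to a smaller set by a word of length $O(3^{n/3})$. As in~\cite{GIN,GGJ}, we bound lengths by counting transversals of partitions. In those papers the word built so far is repeated several times at every stage, so its length is repeatedly multiplied. We instead maintain a family of transversals containing all sets that may still be hard to compress, and we shrink this family by branching on pairs of states. The branching resembles the standard search tree for vertex cover. Its costs add up, and they form a convergent series.

The lower bound shows that polynomially many compression steps can each cost $\Omega(3^{n/3})$. We start from the ternary counter of~\cite{Rys,Mar} and use one letter per counter value, as is done for subsets in~\cite{Pan,dB}. The new ingredient is a counter that cannot be sped up substantially when some of its digits are missing.

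Section 2 contains the upper bound. Section 3 contains the lower bound, followed by the main theorem and an open problem. Throughout, $[a,b]$ denotes an interval of integers.

\section{The upper bound}

We first state the result that lets us pass between matrices and automata. It is the only external result needed for our main theorem.

\begin{theorem}[{\cite[Theorem 2]{GGJ}}]\label{th:transfer}
The functions $\exp(n)$ and $\car(n)$ satisfy $\exp(n)=\Theta(\car(n))$.
\end{theorem}

In the rest of this section $\mathscr A$ is a carefully synchronizing partial automaton with $n\ge3$ states. A word $w$ \emph{compresses} $S\subseteq Q$ if it is defined on $S$ and $|S\cdot w|<|S|$. For $|S|\ge2$, let $d(S)$ be the least length of a word compressing $S$. It is finite, since a carefully synchronizing word compresses $S$.

\subsection{Covers by transversals}

Let $p,q$ be distinct states of a set $X\subseteq Q$. We call the pair $\{p,q\}$ \emph{$t$-critical in $X$} if $d(S)\le t$ for every $S$ with $\{p,q\}\subseteq S\subseteq X$. Such a pair remains critical if we increase $t$, or if we replace $X$ by a subset containing the pair.

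\begin{lemma}\label{lem:pull}
Let $w$ be defined on $X$, let $p,q\in X$ be distinct, and let $t\ge0$. If $p\cdot w=q\cdot w$, or if $\{p\cdot w,q\cdot w\}$ is $t$-critical in $X\cdot w$, then $\{p,q\}$ is $(t+|w|)$-critical in $X$.
\end{lemma}

\begin{proof}
Let $\{p,q\}\subseteq S\subseteq X$. If $w$ does not compress $S$, then the second alternative holds and $\{p\cdot w,q\cdot w\}\subseteq S\cdot w\subseteq X\cdot w$. Hence some word $v$ with $|v|\le t$ compresses $S\cdot w$, and $wv$ compresses $S$.
\end{proof}

A \emph{$t$-cover of order $k$} is a family $\mathcal F$ of $k$-element subsets of $Q$ with the following property: every $S\subseteq Q$ that is not contained in a member of $\mathcal F$ has a pair that is $t$-critical in $S$. If such a cover exists, then $d(S)\le t$ whenever $|S|>k$. Our goal is therefore an $O(3^{n/3})$-cover of order $1$.

Let $\mathscr P$ be a partition of $Q$ and let $J\subseteq\mathscr P$ be a set of its classes. A \emph{transversal} of $J$ is a set formed by choosing one state from each class in $J$. We denote the family of these transversals by $\Tr(J)$, and we define the \emph{weight} of $J$ as
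\[
W(J)=\prod_{B\in J}\max(|B|,3).
\]
For a family $\mathcal J$ of subsets of $\mathscr P$ we put $\Tr(\mathcal J)=\bigcup_{J\in\mathcal J}\Tr(J)$ and $W(\mathcal J)=\sum_{J\in\mathcal J}W(J)$. The union is disjoint, and $|\Tr(\mathcal J)|\le W(\mathcal J)$.

A word $u$ \emph{collapses} $\mathscr P$ if it is defined on $Q$ and maps each class of $\mathscr P$ to a single state.

\begin{example}\label{ex:start}
If $u$ collapses $\mathscr P$, then $\Tr(\mathscr P)$ is a $|u|$-cover of order $|\mathscr P|$. Indeed, a set that is not contained in a transversal has two states in one class, and $u$ merges them.
\end{example}

The next lemma lowers the order of a cover by one.

\begin{lemma}\label{lem:branch}
Suppose that $u$ collapses $\mathscr P$, that $k\ge2$, and that $\mathcal J$ is a family of $k$-element subsets of $\mathscr P$ such that $\mathcal F=\Tr(\mathcal J)$ is a $t$-cover. Then there is a family $\mathcal J'$ of $(k-1)$-element subsets of $\mathscr P$ such that:
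\begin{enumerate}
\item $\Tr(\mathcal J')$ is a $t'$-cover of order $k-1$, where $t'=t+|\mathcal F|+|u|$;
\item $|\Tr(\mathcal J')|\le2|\mathcal F|$;
\item $W(\mathcal J')\le\frac23W(\mathcal J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that every $k$-element set $Y\subseteq Q$ has a $(t+|\mathcal F|)$-critical pair. Let $v$ be a shortest word that is defined on $Y$ and satisfies $Y\cdot v\notin\mathcal F$. It exists because $\mathscr A$ is carefully synchronizing and $k\ge2$. By minimality, the images of $Y$ under the proper prefixes of $v$ are distinct members of $\mathcal F$, so $|v|\le|\mathcal F|$. If $v$ does not merge two states of $Y$, then $Y\cdot v$ is a $k$-element set outside $\mathcal F$. It is then contained in no member of $\mathcal F$, so it has a $t$-critical pair. In both cases Lemma~\ref{lem:pull} gives the claim.

Now let $J\in\mathcal J$. We choose distinct classes $A_J,B_J\in J$ as follows. If $u$ maps two classes of $J$ to the same state, we take these two. Otherwise $u$ maps all transversals of $J$ onto one and the same $k$-element set $Y$, and we take the two classes mapped to a $(t+|\mathcal F|)$-critical pair of $Y$. By Lemma~\ref{lem:pull}, the pair $X\cap(A_J\cup B_J)$ is $t'$-critical in $X$ for \emph{every} $X\in\Tr(J)$. Let $\mathcal J'$ consist of the sets $J\setminus\{A_J\}$ and $J\setminus\{B_J\}$ for $J\in\mathcal J$.

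To prove part 1, let $S$ be contained in no member of $\Tr(\mathcal J')$. If $S$ is contained in no member of $\mathcal F$, then it has a $t$-critical pair. Otherwise $S\subseteq X\in\Tr(J)$ for some $J\in\mathcal J$. The sets $X\setminus A_J$ and $X\setminus B_J$ belong to $\Tr(\mathcal J')$, so neither contains $S$. Hence $S$ contains the pair $X\cap(A_J\cup B_J)$, which is $t'$-critical in $S$.

Removing a class from $J$ does not increase the number of transversals, and it divides the weight by at least $3$. This gives parts 2 and 3.
\end{proof}

\subsection{Compressing a set of states}

Under repeated use of Lemma~\ref{lem:branch} the weight decreases geometrically, but each use costs $|u|$. To make these costs summable too, we will gradually switch to finer partitions, which are collapsed by shorter words. The following lemma supplies them.

\begin{lemma}\label{lem:chain}
There are absolute constants $C_0$ and $0<\theta<1$ for which the following holds. There exist $m\in[1,n-1]$, partitions $\mathscr P_m,\dots,\mathscr P_n$ of $Q$, and words $u_m,\dots,u_n$ such that:
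\begin{enumerate}
\item $\mathscr P_j$ has $j$ classes and is collapsed by $u_j$, the word $u_n$ is empty, and $\mathscr P_{j+1}$ arises from $\mathscr P_j$ by splitting one class in two;
\item $W(\mathscr P_m)\le3^{n/3}$;
\item $|u_j|\le C_0\,\theta^{\,j-m}\,3^{n/3}$ for all $j\in[m,n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathscr P_n$ be the partition into singletons and let $u_n$ be empty. Suppose that $\mathscr P_j$ and $u_j$ are constructed and $j\ge2$. If $|Q\cdot u_j|<j$, put $u_{j-1}=u_j$. Otherwise put $u_{j-1}=u_jv$, where $v$ is a shortest word compressing the $j$-element set $Q\cdot u_j$. In either case $u_{j-1}$ collapses $\mathscr P_j$ and maps two of its classes to the same state. We unite these two classes to get $\mathscr P_{j-1}$.

We have $W(\mathscr P_1)=n\le3^{n/3}<3^n=W(\mathscr P_n)$. So we can choose $m$ with
\[
W(\mathscr P_m)\le3^{n/3}<W(\mathscr P_{m+1}).
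\]
Parts 1 and 2 now hold. Write $T_j=|\Tr(\mathscr P_j)|$. We prove part 3 in three steps.

\begin{enumerate}
\item[(a)] \emph{A recurrence.} Let $j,h\ge1$ and $j+h\le n$. Start from the cover $\Tr(\mathscr P_{j+h})$ of Example~\ref{ex:start} and apply Lemma~\ref{lem:branch} $h$ times with the word $u_{j+h}$. By parts 1 and 2 of that lemma, every set $S$ with $|S|>j$ satisfies
\[
d(S)\le(h+1)|u_{j+h}|+2^hT_{j+h}.
\]
The word $u_j$ arises from $u_{j+h}$ by appending at most $h$ shortest compressing words for such sets. Therefore
\begin{equation}\label{eq:rec}
|u_j|\le(h+1)^2|u_{j+h}|+h2^hT_{j+h}.
\end{equation}

\item[(b)] \emph{The number of transversals.} Let $x_j$ be the number of classes of $\mathscr P_j$ with at most two states. Splitting a class cannot decrease this number, so $x_j$ is nondecreasing in $j$. Put $\beta=2\cdot3^{-2/3}<1$. Every positive integer $b$ satisfies $b\le3^{b/3}$, and $b\le\beta\,3^{b/3}$ if $b\le2$. Multiplying over the class sizes gives
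\[
T_j\le\beta^{x_j}3^{n/3}.
\]
We need a lower bound on $x_j$. Counting states gives $n\ge3j-2x_j$, and so $j-n/3\le x_j$. Next, $\max(b,3)\le3(4/3)^{b-3}$ for $b\ge3$, and the same inequality holds with an extra factor $16/9$ for $b\in\{1,2\}$. Since $16/9<(81/64)^3$, we get for every $i$
\[
W(\mathscr P_i)\le3^i\Bigl(\frac43\Bigr)^{n-3i}\Bigl(\frac{16}9\Bigr)^{x_i}
\le3^{n/3}\Bigl(\frac{64}{81}\Bigr)^{n/3-i-3x_i}.
\]
For $i=m+1$ the left side exceeds $3^{n/3}$, so $n/3-(m+1)<3x_{m+1}$. For $j\ge m+1$ it follows that $j-m-1\le x_j+3x_{m+1}\le4x_j$. With $\theta=\beta^{1/4}$ we obtain
\begin{equation}\label{eq:T}
T_j\le\theta^{\,j-m-1}3^{n/3}\qquad\text{for } j\in[m+1,n].
\end{equation}

\item[(c)] \emph{Solving the recurrence.} Fix an integer $h_0\ge1$ with $(h_0+1)^2\theta^{h_0}\le\frac12$, and put $C_0=h_02^{h_0+1}$. We prove part 3 by downward induction on $j$; it is trivial for $j=n$. For $j\in[m,n-1]$ apply~\eqref{eq:rec} with $h=\min(h_0,n-j)$. By~\eqref{eq:T}, the second term on the right is at most $\frac12C_0\theta^{\,j-m}3^{n/3}$. If $h<h_0$, then $j+h=n$ and the first term is zero. If $h=h_0$, then by induction the first term is at most
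\[
(h_0+1)^2\,C_0\,\theta^{\,j+h_0-m}3^{n/3}\le\tfrac12C_0\,\theta^{\,j-m}3^{n/3}.\qedhere
\]
\end{enumerate}
\end{proof}

\begin{theorem}\label{th:compress}
There is an absolute constant $C$ such that, in every carefully synchronizing partial automaton with $n\ge3$ states, every set of at least two states is compressed by a word of length at most $C\,3^{n/3}$.
\end{theorem}

\begin{proof}
Take the partitions and words of Lemma~\ref{lem:chain}. For $j>n$ let $\mathscr P_j=\mathscr P_n$ and let $u_j$ be empty. We build covers in rounds $i=0,1,2,\dots$ and stop as soon as the order reaches $1$. At the start of round $i$ the cover has the form $\Tr(\mathcal J)$, where $\mathcal J$ is a family of subsets of $\mathscr P_{m+i}$ of equal size and
\[
W(\mathcal J)\le(8/9)^i\,3^{n/3}.
\]
For $i=0$ we take $\mathcal J=\{\mathscr P_m\}$, which gives a $|u_m|$-cover.

In round $i$ we first apply Lemma~\ref{lem:branch} twice with the word $u_{m+i}$. This lowers the order by two and multiplies the weight by at most $4/9$. It increases the parameter $t$ of the cover by at most $2|u_{m+i}|+2(8/9)^i3^{n/3}$.

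We then rewrite the same cover in terms of $\mathscr P_{m+i+1}$. If this partition equals $\mathscr P_{m+i}$, there is nothing to do. Otherwise one class $B$ is split into $B_1$ and $B_2$. We replace each member $J$ of the family that contains $B$ by $(J\setminus\{B\})\cup\{B_1\}$ and $(J\setminus\{B\})\cup\{B_2\}$. This does not change the family of transversals, and it at most doubles the weight. So the bound on the weight holds at the start of round $i+1$.

At the end we have a $t$-cover of order $1$ with
\[
t\le|u_m|+2\sum_{i\ge0}\Bigl(|u_{m+i}|+(8/9)^i3^{n/3}\Bigr)
\le\Bigl(C_0+\frac{2C_0}{1-\theta}+18\Bigr)3^{n/3}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:upper}
For all $n\ge3$ we have $\car(n)\le C(n-1)3^{n/3}$.
\end{corollary}

\begin{proof}
Starting from $Q$, at most $n-1$ compressions lead to a single state.
\end{proof}

\section{The lower bound}

In a ternary counter automaton the states are divided into blocks of three. After the first letter, the image of $Q$ has one state in each block, and so it encodes a number. This number has to run through all its values before two states can merge. One would like to repeat the run for many merges. However, each merge leaves an empty block, and a letter cannot check the digit of an empty block. Thus every empty block allows counter values to be skipped. If each one speeds up the counter by a constant factor, then all the runs together still take only $O(3^{n/3})$ steps.

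We avoid this by letting the letters permute the blocks, so that an empty block moves as the counter advances. Skipping will remain possible, but it will almost always change the trajectory of the empty block in a way that cancels the gain.

\subsection{A counter with a missing digit}

Fix $k\ge1$, and put $K=3^{3k}$ and $s=3^k+6k^2$. A \emph{cell} consists of $s$ positions, and a \emph{configuration} $c$ assigns a digit $c(p)\in\{0,1,2\}$ to each position $p$. There are $3^k$ \emph{open} positions, indexed by $E=\{0,1,2\}^k$. Only open positions will ever be empty. The other $6k^2$ positions form $2k$ registers of $3k$ digits each, which we read as numbers $y_1,\dots,y_k,z_1,\dots,z_k\in[0,K-1]$.

The \emph{level} of $p=(p_1,\dots,p_k)\in E$ is the largest $b$ with $p_b=0$, and it is $0$ if there is no such $b$. Let $E_b$ be the set of open positions of level $b$, and let $L_b=3^{|E_b|}$. We give the positions $p\in E_b$ the place values $\omega(p)=3^0,3^1,\dots,3^{|E_b|-1}$ in any order. For a configuration $c$ and $b\in[1,k]$, put
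\[
w_b=y_b+\sum_{p\in E_b}c(p),\qquad
X_b=z_bL_b+\sum_{p\in E_b}c(p)\omega(p),\qquad
X_0=\sum_{p\in E_0}c(p)\omega(p).
\]
The numbers $w_b$ play the role of check sums in an erasure code. The \emph{code} of $c$ is the vector
\[
(w_1,\dots,w_k,X_k,X_{k-1},\dots,X_0).
\]
Let $\mathcal C$ be the set of configurations with $2\cdot3^k\le w_b<K$ for all $b\in[1,k]$. Taking codes is a bijection from $\mathcal C$ onto the set of integer vectors with
\begin{equation}\label{eq:box}
2\cdot3^k\le w_b<K,\quad 0\le X_b<KL_b\quad(b\in[1,k]),\qquad 0\le X_0<L_0.
\end{equation}
Indeed, the numbers $X_b$ determine the open digits and the $z_b$, and then each $y_b$ is determined and lies in $[0,K-1]$. We order $\mathbb Z^{2k+1}$ lexicographically, and we order $\mathcal C$ by codes.

The movement of an empty block is described by \emph{tokens}, which are vectors $h\in\{0,1,2\}^k$. In a configuration $c\in\mathcal C$, the token $h$ finds its position $\pi_c(h)\in E$ by the following \emph{search}. For $b=k,k-1,\dots,1$ it inspects the position
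\begin{equation}\label{eq:search}
p^b=(w_1-h_1,\dots,w_{b-1}-h_{b-1},\,0,\,r_{b+1},\dots,r_k)\bmod3
\end{equation}
and computes $r_b=(c(p^b)-h_b)\bmod3$. If $r_b=0$, the search \emph{succeeds}: it stops, and $\pi_c(h)=p^b$. If all the $r_b$ are nonzero, the search \emph{fails}, and $\pi_c(h)=(r_1,\dots,r_k)$. Note that $p^b\in E_b$, and that a failed search ends in $E_0$.

The \emph{reading} $\lambda_h(c)\in\mathbb Z^{2k+1}$ is obtained from the code of $c$ by subtracting $h_b$ from $w_b$ for every $b\in[1,k]$, and subtracting $h_b\,\omega(p^b)$ from $X_b$ for every inspected level $b$.

\begin{example}
Let $k=1$. The position $0$ has level $1$ and is occupied by the token $h=c(0)$. Raising $c(0)$ from $0$ to $2$ advances both $w_1$ and $X_1$ by $2$. It also replaces the token $0$ at this position by the token $2$, so the reading $(w_1-h,X_1-h,X_0)$ of the occupant does not change. The searches of the other two tokens fail. For general $k$ each token has $k$ chances to succeed.
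\end{example}

\begin{lemma}\label{lem:cell}
There is a finite set $G\subseteq\mathbb Z^{2k+1}$ such that:
\begin{enumerate}
\item for every $c\in\mathcal C$, the map $\pi_c$ is a bijection from the tokens to $E$;
\item for every token $h$, the map $\lambda_h\colon\mathcal C\to\mathbb Z^{2k+1}$ is strictly increasing, and its image contains $G$;
\item if $c,c'\in\mathcal C$ agree outside the position $p=\pi_c(h)=\pi_{c'}(h')$, then $\lambda_h(c)$ and $\lambda_{h'}(c')$ compare in the same way (smaller, equal or larger) with every element of $G$;
\item $|G|\ge\bigl(1-2(2/3)^k\bigr)3^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We associate a search with every integer vector $\lambda=(v_1,\dots,v_k,Y_k,\dots,Y_0)$. It runs as above, with $v_i$ in place of $w_i-h_i$ in~\eqref{eq:search} and with
\[
r_b=\lfloor Y_b/\omega(p^b)\rfloor\bmod3.
\]
This search does not use $Y_0$. For $p\in E_b$ we have
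\begin{equation}\label{eq:digit}
\bigl\lfloor(X_b-h_b\,\omega(p))/\omega(p)\bigr\rfloor\equiv c(p)-h_b\pmod3,
\end{equation}
so the search of $\lambda_h(c)$ coincides with the search of $h$ in $c$. Let $G$ be the set of vectors whose search succeeds and which lie in the box
\begin{equation}\label{eq:box2}
2\cdot3^k\le v_b<K-2,\quad 0\le Y_b<(K-1)L_b\quad(b\in[1,k]),\qquad 0\le Y_0<L_0.
\end{equation}

\begin{enumerate}
\item It suffices to recover $h$ from $c$ and $p=\pi_c(h)$. Let $a$ be the level of $p$. For $1\le b<a$ we have $h_b\equiv w_b-p_b\pmod3$. For $b\ge\max(a,1)$ we have $r_b=p_b$. Hence $p^b$ is determined by $c$, $p$ and $h_1,\dots,h_{b-1}$, and then $h_b\equiv c(p^b)-p_b\pmod3$. So the coordinates of $h$ are determined one after another.

\item Fix $h$. Whether level $b$ is inspected, and at which position, depends only on $w_1,\dots,w_k$ and $X_k,\dots,X_{b+1}$. Thus the amount subtracted from each coordinate of the code depends only on the earlier coordinates. This implies that $\lambda_h$ is strictly increasing.

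Now let $\lambda\in G$. Add $h_b$ to $v_b$ for every $b$, and add $h_b\,\omega(p^b)$ to $Y_b$ for every level $b$ inspected by the search of $\lambda$. Since $2\omega(p^b)<L_b$, the resulting vector satisfies~\eqref{eq:box}, so it is the code of some $c\in\mathcal C$. By~\eqref{eq:digit} and downward induction on $b$, the search of $h$ in $c$ coincides with the search of $\lambda$. Hence $\lambda_h(c)=\lambda$.

\item Let $a$ be the level of $p$, and suppose first that $a\ge1$. Put $e=c'(p)-c(p)$. Passing from $c$ to $c'$ adds $e$ to $w_a$ and $e\,\omega(p)$ to $X_a$, and it changes no other coordinate of the code. We have $h_a=c(p)$, so adding $e$ to $h_a$ gives a token $h''$ with $h''_a=c'(p)$. All the differences $w_b-h_b$ are the same for $(c',h'')$ as for $(c,h)$. Therefore the search of $h''$ in $c'$ agrees with the search of $h$ in $c$ at the levels above $a$, and then it stops at $p$. By part 1, $h''=h'$. The difference $X_a-h_a\omega(p)$ is unchanged as well, so $\lambda_{h'}(c')=\lambda_h(c)$.

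Suppose now that $a=0$. The codes of $c$ and $c'$ can differ only in $X_0$, which no search uses. Hence $h'=h$, and the two readings have the same first $2k$ coordinates. The search fails for every vector with these first $2k$ coordinates. So every element of $G$ differs from both readings within the first $2k$ coordinates, and it compares with both in the same way.

\item Choose a vector uniformly at random from the box~\eqref{eq:box2}. The coordinate $Y_b$ is uniform modulo $L_b$ and independent of the coordinates that determine $p^b$. Thus, if the search reaches level $b$, it stops there with probability $1/3$. The search therefore succeeds with probability $1-(2/3)^k$. The box has $(K-2\cdot3^k-2)^k(K-1)^k3^{3^k}$ elements, while $3^s=K^{2k}3^{3^k}$. The ratio of these two numbers is at least
\[
1-\frac{k(2\cdot3^k+3)}{K}\ge1-\frac{3k}{9^k}\ge1-(2/3)^k.
\]
Hence $|G|\ge(1-(2/3)^k)^2\,3^s$, which gives the claim.\qedhere
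\end{enumerate}
\end{proof}

\subsection{Automata with many long compression steps}

By part 4 of Lemma~\ref{lem:cell}, one empty block costs a cell only a fraction $2(2/3)^k$ of its running time. We can therefore afford about $(3/2)^k$ cells with one empty block in each.

\begin{theorem}\label{th:lower}
Let $\gamma=\log(3/2)/\log(9/2)$. Then $\car(n)=\Omega(n^{\gamma}3^{n/3})$.
\end{theorem}

\begin{proof}
Let $r=\lfloor n/3\rfloor$. Choose the largest $k$ for which $m=\lfloor(3/2)^k\rfloor$ and $s=3^k+6k^2$ satisfy $ms\le r$. We assume that $n$ is so large that $k\ge4$. By the maximality of $k$ we have $n=O((9/2)^k)$, and so $m=\Omega(n^\gamma)$. Put $\ell=r-ms$.

\medskip\noindent\emph{The automaton.}
The states form $r$ blocks of three, together with $n-3r\le2$ spare states. The states of a block represent the digits $0,1,2$. We use $ms$ blocks as the positions of $m$ cells, numbered $1,\dots,m$. The other $\ell$ blocks hold a number $z\in[0,3^\ell-1]$. A tuple
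\[
(c_1,\dots,c_m,z)\in\mathcal C^m\times[0,3^\ell-1]
\]
is identified with the corresponding set of $r$ states, one in each block. Let $C_1,\dots,C_N$ be all these sets, listed in lexicographic order of the tuples. Fix two distinct open positions $p'$ and $p''$. The letters are the following.
\begin{itemize}
\item The letter $\mathtt a$ is defined everywhere. It maps each block to the state of $C_1$ in that block, and it maps the spare states to any state of $C_1$.
\item For $j\in[1,N-1]$, the letter $\mathtt x_j$ is defined exactly on $C_j=(c_1,\dots,c_m,z)$ and maps it bijectively onto $C_{j+1}=(c'_1,\dots,c'_m,z')$. For each cell $i$ and each token $h$, the state at position $\pi_{c_i}(h)$ of cell $i$ goes to position $\pi_{c'_i}(h)$ of cell $i$. Every other state stays in its block.
\item The letter $\mathtt b$ is defined exactly on $C_N$ and maps it into $C_1$. The states of cell $i$ go to the same positions of cell $i+1$, cyclically, with one exception: the state at position $p'$ of cell $m$ goes to position $p''$ of cell $1$. The states outside the cells stay in their blocks.
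\item The letter $\mathtt f$ is defined exactly on $F=C_1\cdot(\mathtt x_1\cdots\mathtt x_{N-1}\mathtt b)^m$ and maps $F$ to a single state.
\end{itemize}
The word $\mathtt a(\mathtt x_1\cdots\mathtt x_{N-1}\mathtt b)^m\mathtt f$ is carefully synchronizing.

For $t\in[0,m]$, we say that a set has \emph{type $t$} if it arises from some $C_j$ by deleting one state at an open position from each of the cells $1,\dots,t$. Such a set has $r-t$ states. Whenever they are defined, the letters $\mathtt a$ and $\mathtt x_j$ preserve the type, and $\mathtt b$ turns a set of type $t<m$ into a set of type $t+1$. In particular $|F|=r-m\ge1$. Hence a set of type $t<m$ is not a singleton, and $\mathtt f$ is not defined on it.

Only $\mathtt a$ is defined on all states, and it maps them onto $C_1$, which has type $0$. It follows that every carefully synchronizing word has a prefix
\[
\mathtt a\,v_1\,\mathtt b\,v_2\,\mathtt b\cdots v_m\,\mathtt b,
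\]
where each $v_i$ consists of letters $\mathtt a$ and $\mathtt x_j$ and maps a subset of $C_1$ of type $i-1$ into $C_N$. Deleting further states, we see that $v_i$ also maps some subset of $C_1$ of type $m$ into $C_N$.

\medskip\noindent\emph{A potential.}
Put $\Gamma=G^m\times[0,3^\ell-1]$ and $M=|\Gamma|$. Let $S$ have type $m$, and suppose that $S\subseteq C_j=(c_1,\dots,c_m,z)$. Let $h^i$ be the token for which $\pi_{c_i}(h^i)$ is the empty position of $S$ in cell $i$. We define $\Phi(S)$ as the number of elements of $\Gamma$ that are lexicographically smaller than
\begin{equation}\label{eq:tuple}
\bigl(\lambda_{h^1}(c_1),\dots,\lambda_{h^m}(c_m),z\bigr).
\end{equation}
The set $S$ may lie in several of the $C_j$. Any two of them have the same $z$, and in each cell they differ at most at the empty position. By part 3 of Lemma~\ref{lem:cell}, their tuples~\eqref{eq:tuple} compare in the same way with every element of $\Gamma$. So $\Phi(S)$ does not depend on the choice of $j$.

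Now fix the tokens $h^1,\dots,h^m$ and let $j$ vary. By part 2 of Lemma~\ref{lem:cell}, the tuple~\eqref{eq:tuple} is strictly increasing in $j$ and takes every value in $\Gamma$. Therefore $\Phi(S)$ equals the number of indices $j'<j$ whose tuple, for these tokens, lies in $\Gamma$. This has three consequences for a set $S$ of type $m$.
\begin{enumerate}
\item If $S\subseteq C_1$, then $\Phi(S)=0$. In particular, $\Phi$ vanishes after the letter $\mathtt a$.
\item If $S\subseteq C_N$, then $\Phi(S)\ge M-1$.
\item If $\mathtt x_j$ is defined on $S$, then $\Phi(S\cdot\mathtt x_j)\le\Phi(S)+1$. Indeed, $S\subseteq C_j$, and the empty positions of $S\cdot\mathtt x_j$ in $C_{j+1}$ belong to the same tokens as those of $S$ in $C_j$.
\end{enumerate}
Thus $|v_i|\ge M-1$ for every $i$, and every carefully synchronizing word has length at least $mM$.

Finally, $\varepsilon=2(2/3)^k$ satisfies $\varepsilon\le\frac12$ and $\varepsilon m\le2$. Using part 4 of Lemma~\ref{lem:cell} and the inequality $1-\varepsilon\ge4^{-\varepsilon}$, valid for $0\le\varepsilon\le\frac12$, we get
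\[
M\ge(1-\varepsilon)^m\,3^{ms+\ell}\ge3^r/16.
\]
Hence $\car(n)\ge m\,3^r/16=\Omega(n^\gamma3^{n/3})$.
\end{proof}

In this automaton $d(C_1)\ge M=\Omega(3^{n/3})$, so Theorem~\ref{th:compress} is optimal up to the constant. Combining Corollary~\ref{cor:upper} with Theorems~\ref{th:lower} and~\ref{th:transfer} gives our main result.

\begin{theorem}\label{th:main}
Let $\exp(n)$ be the largest exponent of a primitive set of $n\times n$ matrices, and let $\car(n)$ be the largest length of a shortest carefully synchronizing word of an $n$-state partial automaton. Both functions are $O(n\,3^{n/3})$ and $\Omega(n^{\gamma}3^{n/3})$, where $\gamma=\log(3/2)/\log(9/2)$. In particular,
\[
\log_3\exp(n)=\frac n3+\Theta(\log n)\qquad\text{and}\qquad\log_3\car(n)=\frac n3+\Theta(\log n).
\]
\end{theorem}

The same bounds hold for the largest length of a shortest D3-directing word of an $n$-state nondeterministic automaton, since that length equals $\car(n)$, see~\cite[Section 5]{dB}.

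\begin{problem}\label{prob}
Find the order of growth of $\car(n)/3^{n/3}$. In particular, is $\car(n)=\Theta(n\,3^{n/3})$?
\end{problem}

\section{Conclusion}

We have shown that $\exp(n)$ and $\car(n)$ exceed $3^{n/3}$ by a factor between $\Omega(n^{\gamma})$ and $O(n)$. The worst-case cost of one compression is now known up to a constant. What remains open in Problem~\ref{prob} is how many compressions can be that expensive on average. Our construction achieves about $n^\gamma$ of them, because each empty block needs its own cell of about $n^{1-\gamma}$ blocks. A counter of length $\Omega(3^{n/3})$ that tolerates linearly many empty blocks would be the natural route to a matching lower bound, and we have neither constructed one nor ruled one out. Our automata also use exponentially many letters, and we do not know whether a polynomial alphabet suffices to exceed the order $3^{n/3}$.

\begin{thebibliography}{99}

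\bibitem{BJO}
V.~D. Blondel, R.~M. Jungers, and A.~Olshevsky.
On primitivity of sets of matrices.
\emph{Automatica}, 61:80--88, 2015. arXiv:1306.0729.

\bibitem{dB}
M.~de Bondt.
Subset synchronization of DFAs and PFAs, and some other results.
arXiv:1807.04661, 2018.

\bibitem{BDZ}
M.~de Bondt, H.~Don, and H.~Zantema.
Lower bounds for synchronizing word lengths in partial automata.
\emph{International Journal of Foundations of Computer Science}, 30(1):29--60, 2019. arXiv:1801.10436.

\bibitem{GIN}
Zs.~Gazdag, Sz.~Iv\'an, and J.~Nagy-Gy\"orgy.
Improved upper bounds on synchronizing nondeterministic automata.
\emph{Information Processing Letters}, 109(17):986--990, 2009.

\bibitem{GGJ}
B.~Gerencs\'er, V.~V. Gusev, and R.~M. Jungers.
Primitive sets of nonnegative matrices and synchronizing automata.
\emph{SIAM Journal on Matrix Analysis and Applications}, 39(1):83--98, 2018.
The theorem number refers to arXiv:1602.07556.

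\bibitem{Mar}
P.~V. Martyugin.
A lower bound for the length of the shortest carefully synchronizing words.
\emph{Russian Mathematics (Iz. VUZ)}, 54(1):46--54, 2010.

\bibitem{Pan}
P.~Panteleev.
Preset distinguishing sequences and diameter of transformation semigroups.
In \emph{Language and Automata Theory and Applications (LATA)}, 2015. arXiv:1412.0034.

\bibitem{PV}
V.~Yu. Protasov and A.~S. Voynov.
Sets of nonnegative matrices without positive products.
\emph{Linear Algebra and its Applications}, 437(3):749--765, 2012.

\bibitem{Rys}
I.~K. Rystsov.
Asymptotic estimate of the length of a diagnostic word for a finite automaton.
\emph{Cybernetics}, 16(2):194--198, 1980.

\bibitem{Ryz}
A.~Ryzhikov.
Careful synchronisation and the diameter of transformation semigroups with few generators.
arXiv:2506.13962, 2025.

\bibitem{Sz}
M.~Szyku{\l}a.
Synchronizing automata: open problems.
\emph{EPTCS}, 451:33--47, 2026. arXiv:2608.24245.

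\end{thebibliography}

\end{document}
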